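\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{O(L^{-\infty})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}

\title[Non-uniqueness for the heated elastic body]{Non-uniqueness of finite energy solutions \\ for the heated elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

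\begin{abstract}
We prove that the multidimensional version of the heated string system is ill-posed in its energy space. In every smooth bounded planar domain, a dense set of finite energy data gives rise to a continuum of solutions. There is no external force, the temperature stays uniformly positive, and the energy and entropy balances hold as equalities. Uniqueness fails already for an undeformed body with constant temperature and arbitrarily small kinetic energy. It also fails in three-dimensional solid tori.

The initial velocity is a lacunary sum of pressure pulses. Each pulse creates a short-lived bound state in the heat equation, and successive bound states amplify a hot spot which initially carries no heat. The reaction of the hot spot on the pulses is controlled by commuting vector fields.
\end{abstract}

\keywords{thermoelasticity, non-uniqueness, energy space, weakly coupled bound states}
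\subjclass[2020]{35M13, 35A02, 74F05}

\maketitle

\section{Introduction}

We consider an elastic body which conducts heat. The model comes from the Fourier law and the Helmholtz free energy $\theta-\theta\log\theta-\mu\theta\dv u+\frac12|\nabla u|^2$, see \cite{CMT} for the derivation. In one dimension, up to the sign of $\mu$, it is the heated string of \cite{BC23,BC25,CJS}.

For a clamped and insulated body occupying a bounded domain $\Omega\subset\R^d$, the problem is
\begin{equation}\label{eq1}
\begin{cases}
u_{tt}-\Delta u=-\mu\nabla\theta & \text{in }(0,T)\times\Omega,\\
\theta_t-\Delta\theta=-\mu\theta\dv u_t & \text{in }(0,T)\times\Omega,\\
u=0,\quad \partial_\nu\theta=0 & \text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0,\quad u_t(0)=v_0,\quad \theta(0)=\theta_0>0 .
\end{cases}
\end{equation}
Here $u$ is the displacement, $\theta$ is the temperature and $\mu\neq0$ is a constant. The energy
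\[
E(t)=\int_\Omega\Big(\frac12|u_t|^2+\frac12|\nabla u|^2+\theta\Big)dx
\]
is formally conserved. The data of finite energy and entropy are those with
\begin{equation}\label{data}
u_0\in H^1_0(\Omega),\qquad v_0\in L^2(\Omega),\qquad \theta_0,\ \log\theta_0\in L^1(\Omega).
\end{equation}

For $d\le3$ and all such data, Cie\'slak, Muha and Trifunovi\'c \cite{CMT} constructed global weak solutions, which may contain defect measures. They also proved weak--strong uniqueness. For $d=1$, Winkler \cite{Win} proved well-posedness when in addition $\theta_0\in L^2$. We show that for $d=2,3$ uniqueness fails, even if $\theta_0$ is constant and the solutions are required to lie in the following restrictive class.

\begin{defi}\label{def}
An \emph{energy solution} of \eqref{eq1} on $[0,T]$ is a pair
\[
u\in C([0,T];H^1_0)\cap C^1([0,T];L^2),\qquad \theta\in C([0,T];L^1)\cap L^1(0,T;H^1\cap L^\infty)
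\]
with $\operatorname{ess\,inf}\theta>0$ and $\nabla\log\theta\in L^2((0,T)\times\Omega)$, which has the following properties. It attains the initial data, it solves the wave equation in distributions, $E(t)=E(0)$ for all $t$, and for every $\varphi\in C^1(\overline\Omega)$
\begin{align}
\frac{d}{dt}\int_\Omega\theta\varphi+\int_\Omega\nabla\theta\cdot\nabla\varphi&=\mu\int_\Omega u_t\cdot\nabla(\theta\varphi),\label{wheat}\\
\frac{d}{dt}\int_\Omega\varphi\log\theta+\int_\Omega(\nabla\log\theta-\mu u_t)\cdot\nabla\varphi&=\int_\Omega|\nabla\log\theta|^2\varphi .\label{went}
\end{align}
\end{defi}

We treat two kinds of smooth bounded domains:
\begin{itemize}
\item[(i)] $\Omega\subset\R^2$ is arbitrary;
\item[(ii)] $\Omega\subset\R^3$ is a solid of revolution whose closure does not meet the axis, for instance a solid torus.
\end{itemize}
In case (ii) the data are taken axisymmetric, without azimuthal components.

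\begin{theorem}\label{main}
Let $\Omega$ be as in \textup{(i)} or \textup{(ii)}. Let $u_0,v_0\in C_c^\infty(\Omega)$, and let $\theta_0\in C^\infty(\overline\Omega)$ be positive with $\nabla\theta_0\in C_c^\infty(\Omega)$. Then for every $\eps>0$ there are a field $v_*$ with $\|v_*\|_{L^2}\le\eps$, a time $T>0$ and an interval $\Xi$ of positive length with the following property. For each $\xi\in\Xi$, problem \eqref{eq1} with the data $(u_0,v_0+v_*,\theta_0)$ has an energy solution on $[0,T]$ such that
\[
\int_\Omega\theta(T,x)\,dx=\xi .
\]
The field $v_*$ is smooth outside one point in case \textup{(i)}, and outside one circle in case \textup{(ii)}. All these solutions satisfy $\theta\in C([\tau,T];L^2)\cap L^2(\tau,T;H^1)$ for every $\tau>0$.
\end{theorem}

\begin{cor}\label{cor}
In case \textup{(i)}, the data which admit a continuum of energy solutions are dense in the class \eqref{data} for the norm of $H^1_0\times L^2\times L^1$. In both cases, every neighbourhood of every constant equilibrium contains data which admit a continuum of global weak solutions in the sense of \cite{CMT}.
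\end{cor}

The mechanism is as follows. If $u_t=\nabla\phi$, the temperature evolves under the Schr\"odinger operator $-\Delta+\mu\Delta\phi$. In the plane this operator has a negative eigenvalue, however small the bump $\phi$ is. A pulse of width $\ell$ and energy of order $1/\log(1/\ell)$ can therefore multiply the nearby heat by a large factor before it disperses. These energies are summable along a lacunary sequence of widths. We tune the pulses so that their total gain is infinite, yet grows slowly enough that the heat already present is hardly affected. A hot spot of any small size can then come in from the scale zero.

The proof is organized as follows. Section~\ref{prel} reduces both cases to a planar problem and collects some inequalities. In Section~\ref{pulses} we define the pulses and an approximate problem, which has finitely many pulses and a small seed of heat. Section~\ref{linear} treats the linear heat equation. Its main conclusion is that the final heat content of the hot spot controls its whole past. Section~\ref{estimates} shows that such a hot spot perturbs the velocity too little to spoil the tuning. The seed is chosen in Section~\ref{continuation}, and we pass to the limit in Section~\ref{conclusions}.

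We now describe the related literature. The nonlinear theory goes back to Slemrod \cite{Sle}. For the string, Bies and Cie\'slak proved global existence of regular solutions \cite{BC23} and their convergence to equilibrium \cite{BC25}. Cie\'slak, Jendrej and Stinner \cite{CJS} showed that the convergence is exponential, and this was extended to finite energy data in \cite{BC26}. Regular solutions in several dimensions are studied in \cite{BCFLMT} on the torus and in \cite{Bies} in domains. The results closest to ours are \cite{CMT} and \cite{Win}. In particular, Winkler's uniqueness class is $(u,u_t)\in C(H^1_0\times L^2)$, $\theta\in C(L^2)\cap L^2(H^1)$, and our solutions have this regularity away from $t=0$. We know of no earlier non-uniqueness result for \eqref{eq1} in two or three dimensions.

Several ideas are borrowed. Weakly coupled bound states in the plane are classical, see Simon \cite{Sim}. Positive solutions which emerge from zero data were found for semilinear heat equations by Haraux and Weissler \cite{HW}. The principle that infinite amplification near $t=0$ destroys uniqueness underlies \cite{JS,ABC}. Lacunary data and a cascade from infinite frequency were used for the Navier--Stokes equations by Coiculescu and Palasek \cite{CP}. We also use Nash's argument \cite{Nash}, the logarithmic test of Baras and Goldstein \cite{BG}, and the vector field estimates of Klainerman and Sideris \cite{KS}.

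\section{Preliminaries}\label{prel}

Replacing $(u,\theta)$ by $(\mu u,\mu^2\theta)$, we may assume $\mu=1$. In case (i) put $G=\Omega$ and $\varrho=1$. In case (ii) let $G\subset\R^2$ be the meridian section of $\Omega$, and let $\varrho$ be a multiple of the distance to the axis. We translate and normalize so that $0\in G$ and $\varrho(0)=1$. Write
\[
\dv_\varrho v=\varrho^{-1}\dv(\varrho v),\qquad \Delta_\varrho=\dv_\varrho\nabla .
\]
In both cases \eqref{eq1} becomes the planar system
\begin{equation}\label{eq2}
u_{tt}-\A u=-\nabla\theta,\qquad \theta_t-\Delta_\varrho\theta+\theta\dv_\varrho u_t=0\qquad\text{in }G .
\end{equation}
Here $\A=\Delta+\B$, and $\B$ is a first order spatial operator with coefficients smooth on $\overline G$.

Spatial integrals without an indicated measure are taken with respect to $\varrho\,dx$, and over $G$ unless stated otherwise. The corresponding $L^2$ norm is $\|\cdot\|$. We write $r=|x|$, $B_\rho=B_\rho(0)$ and $\partial=(\partial_t,\nabla)$. Fix $\delta>0$ with $\overline{B_{6\delta}}\subset G$ and put $G_k=G\setminus\overline{B_{k\delta}}$. Fix also $\chi\in C_c^\infty(B_{5\delta})$ with $\chi=1$ on $B_{4\delta}$. The letter $\Gamma$ stands for either of the vector fields
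\[
S=t\partial_t+x\cdot\nabla,\qquad R=x_1\partial_2-x_2\partial_1,
\]
which act componentwise.

For $0<b\le\frac12$ we use the norm
\[
[g]_b=\|g\|+\sup_{y\in\R^2,\ \rho>0}\Big(\frac b\rho\Big)^{1/2}\|g\|_{L^2(G\cap B_\rho(y))} .
\]
It is nondecreasing in $b$.

\begin{lem}\label{morrey}
The following estimates hold with $C$ independent of $b$.
\begin{itemize}
\item[(a)] $\|gf\|\le C\log^{1/2}(1/b)\,[g]_b\|f\|_{H^1}$.
\item[(b)] $\|f\|_\infty\le C\log(1/b)\,[\nabla f]_b$ for $f\in C^1_c(G)$.
\item[(c)] $[g]_b\le C\|g\|_{H^1}$. If $g\in C^1_c(B_{6\delta})$, then also
\[
[g]_b\le C\big(\|g\|+\|Rg\|+b\|\nabla g\|_{L^2(B_{b/8})}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Extend $f$ to $H^1(\R^2)$ and extend $g$ by zero. The kernel of $(1-\Delta)^{-1}$ is at most $C(1+\log_+\frac1{|x-y|})$. By Schur's test with the function $|g|$, the norm of $|g|(1-\Delta)^{-1}|g|$ on $L^2$ is at most
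\[
C\|g\|^2+C\sup_y\sum_{j\ge0}\|g\|^2_{L^2(B_{2^{-j}}(y))}\le C\log(1/b)[g]_b^2 .
\]

(b) This follows from
\[
|f(y)|\le C\int\frac{|\nabla f|}{|x-y|}dx\le C\|\nabla f\|+C\sum_{j\ge0}\|\nabla f\|_{L^2(B_{2^{-j}}(y))} .
\]

(c) The first bound follows from H\"older's inequality and $H^1\subset L^4$. For the second, the part of $B_\rho(y)$ inside $B_{b/8}$ is treated in the same way, using
\[
b^{1/2}\|g\|_{L^4(B_{b/8})}\le C\big(\|g\|+b\|\nabla g\|_{L^2(B_{b/8})}\big).
\]
Every circle meets $B_\rho(y)$ in length at most $2\pi\rho$. Hence the Sobolev inequality on circles gives
\[
\int_{B_\rho(y)\setminus B_{b/8}}|g|^2\le C\rho\int_{b/8}^\infty\sup_{|x|=s}|g|^2\,ds\le C\frac\rho b\big(\|g\|^2+\|Rg\|^2\big).\qedhere
\]
\end{proof}

Let $\K$ be the Neumann heat kernel of $\Delta_\varrho$ on $G$, with respect to $\varrho\,dx$. We use the classical Gaussian bounds, see \cite{EI,CK}: for $0<\tau\le1$ and $x,y\in G$,
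\begin{equation}\label{gauss}
\begin{gathered}
\K(\tau,x,y)+\sqrt\tau\,|\nabla\K(\tau,x,y)|\le C\tau^{-1}e^{-c|x-y|^2/\tau},\\
\K(\tau,x,y)\ge c\tau^{-1}\quad\text{if }|x-y|^2\le\tau .
\end{gathered}
\end{equation}

The construction has a large parameter $L_0$ and two further parameters $N$ and $\sigma$. The constants $c,C$ never depend on these three, and all statements are made for $L_0$ sufficiently large. We put
\[
L=L(t)=\log(1/t),\qquad \omega(t)=\exp\big(-L^{1/100}\big).
\]
We write $g=\OO$ if $|g(t)|\le C_kL(t)^{-k}$ for every $k$, with constants of the same kind. For example, $\omega$ and all positive powers of $t$ are $\OO$. If $g=\OO$, then $\int_0^tg\,ds/s=\OO$. Moreover, for $g\ge0$ and any fixed $k$,
\begin{equation}\label{calc}
\int_0^tg\,ds=\OO\quad\Longrightarrow\quad\int_0^tL^kg\,ds+\int_0^t(g/s)^{1/2}ds=\OO .
\end{equation}
To see this, split $(0,t)$ into dyadic intervals and use the Cauchy--Schwarz inequality on each of them. We apply \eqref{calc} also to functions extended by zero near $s=0$.

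\section{Pulses and the approximate problem}\label{pulses}

Fix a radial $\Phi_0\in C_c^\infty(B_1)$ with $\int_{\R^2}|\nabla\Phi_0|^2dx=1$. Let $\Phi$ solve $\Phi_{tt}=\Delta\Phi$ in $\R^2$ with $\Phi(0)=\Phi_0$ and $\Phi_t(0)=0$. Then $\Phi$ is radial, even in $t$, and supported in $\{r\le1+|t|\}$. It is bounded in $L^2\cap L^\infty$ uniformly in $t$, and so is each of its derivatives. Poisson's formula gives $|\nabla^k\Phi|\le C_kt^{-2-k}$ for $t\ge4$ and $r\le t/2$. Therefore, for all $t\geq0$,
\begin{equation}\label{Phi}
(1+t)\int_{\R^2}\frac{|\nabla\Phi|^2}{r}dx+t\|\nabla^2\Phi\|_{L^2(B_{t/2})}\le C .
\end{equation}

The strength of the pulse $\eps\Phi$, as a potential in the heat equation, will be measured by
\[
\mathcal E_\eps(t)=\eps^2\int_{\R^2}e^{2\eps\Phi(t)}|\nabla\Phi(t)|^2dx .
\]

\begin{lem}\label{strength}
For small $\eps>0$ and all $t$ we have $\mathcal E_\eps(t)\le\mathcal E_\eps(0)=\eps^2(1+O(\eps))$.
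\end{lem}

\begin{proof}
By conservation of energy, $\eps^{-2}\mathcal E_\eps(t)=1-\int_{\R^2}\Phi_t^2dx+d_\eps(t)$, where $d_\eps$ is even and $\|d_\eps\|_{C^2(\R)}\le C\eps$. Hence $|d_\eps(t)-d_\eps(0)|\le C\eps\min\{t^2,1\}$. On the other hand,
\[
\int_{\R^2}\Phi_t^2dx=\int_{\R^2}\sin^2(t|\zeta|)\,|\zeta|^2|\hat\Phi_0(\zeta)|^2d\zeta\ge c\min\{t^2,1\}.
\]
Indeed, this integral is comparable to $t^2$ near $0$, is positive for $t\ne0$, and tends to $\frac12$ at infinity.
\end{proof}

Define
\[
L_n=L_0^{4^n},\quad \ell_n=e^{-L_n},\quad M_n=\ell_n^{-1/2}L_n^{-3/8},\quad T=\ell_0^2,\quad J_n=[\ell_n^2,\ell_{n-1}^2].
\]
The intervals $J_n$, $n\ge1$, cover $(0,T]$, and
\begin{equation}\label{LJ}
2L_n^{1/4}\le L(t)\le2L_n\qquad\text{for }t\in J_n .
\end{equation}
By Lemma~\ref{strength} we can choose $0<\eps_n\le CL_n^{-1/2}$ such that
\begin{equation}\label{tune}
\mathcal E_{\eps_n}(0)=\frac{2\pi}{\log M_n}.
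\end{equation}
The pulses, their displacements and the field of Theorem~\ref{main} are
\[
\phi_n(t,x)=\eps_n\Phi\Big(\frac t{\ell_n},\frac x{\ell_n}\Big),\qquad U_n(t)=\int_0^t\nabla\phi_n\,ds,\qquad v_*=\sum_{n\ge1}\nabla\phi_n(0).
\]
The field $v_*$ is smooth outside the origin, and $\|v_*\|\le CL_0^{-2}$.

Each $U_n$ solves the free wave equation, and hence so does $\Gamma U_n$. Conservation of energy, scaling and \eqref{Phi} give, for $t\le T$,
\begin{equation}\label{pulse}
\|\partial U_n\|+\sum_\Gamma\|\partial\Gamma U_n\|+t\|\nabla^2\phi_n\|_{L^2(B_{t/2})}+[\nabla\phi_n]_{\ell_n+t}\le C\eps_n .
\end{equation}
For the last term we used that $\int_{B_\rho(y)}|g|^2dx\le\rho\int_{\R^2}|g|^2r^{-1}dx$ when $|g|$ is radial.

Let $u^\circ$ solve $u^\circ_{tt}-\A u^\circ=-\nabla\theta_0$ with data $(u_0,v_0)$. On $[0,T]$ it is compactly supported in $G$ and smooth, with bounds independent of $L_0$.

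We now define the approximate problem. Fix $\beta\in C^\infty(\R;[0,1])$ with $\beta=0$ on $(-\infty,3]$ and $\beta=1$ on $[4,\infty)$. Fix $0\le\eta\in C_c^\infty(B_1)$ with $\eta\not\equiv0$. For an integer $N\ge1$ and a number $\sigma\ge0$ put
\[
t_N=\ell_N^2,\qquad q=\frac N{N+1},\qquad \beta_N(t)=\beta(t/t_N),\qquad U=\sum_{n=1}^NU_n .
\]
We look for $u=u^\circ+U+w$ with $w=w_1+w_2$, and we write
\[
v=u_t,\qquad D=\dv_\varrho v,\qquad P=\partial_t-\Delta_\varrho+D .
\]
The temperature is $\theta=\theta^c+h$ on $[t_N,T]$, where
\begin{equation}\label{aheat}
P\theta^c=Ph=0,\qquad \theta^c(t_N)=\theta_0,\qquad h(t_N)=\sigma t_N^{-1}\eta\big(x/\sqrt{t_N}\big),
\end{equation}
with Neumann boundary conditions. We call $h$ the \emph{hot spot}, and $m(t)=\int h(t)$ its heat content. Note that $m(t_N)$ is comparable to $\sigma$. The temperature acts on the displacement with a small delay:
\begin{equation}\label{awave}
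\begin{aligned}
(\partial_t^2-\A)w_1&=f_1:=\beta_N\B U-\nabla(\chi p),\\
(\partial_t^2-\A)w_2&=f_2:=-\nabla((1-\chi)p),
\end{aligned}
\qquad p(t)=\beta_N(t)\big(\theta(qt)-\theta_0\big),
\end{equation}
with zero initial and Dirichlet data. Here $p=0$ for $t\le3t_N$, so $w=0$ for these times.

If $\theta$ is known up to a time $s\ge3t_N$, then \eqref{awave} determines $w$ up to the time $s/q$, and \eqref{aheat} then determines $\theta$ up to $s/q$. The compatibility conditions hold to all orders, because near $\partial G$ the data are locally constant and $D$ vanishes for $t\le3t_N$. Thus finitely many linear problems produce a unique smooth solution up to the time $T$. It depends continuously on $\sigma$ in every $C^k$ norm. By finite speed of propagation, $w_1$ is supported in $B_{6\delta}$.

We measure $w$ by
\[
X(t)=\|\partial w\|+[w_t]_t+\sum_\Gamma\|\Gamma w_t\|+t\|\nabla w_t\|_{L^2(B_{t/4})}+\|\nabla\partial w\|_{L^2(G_1)} .
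\]
In Sections~\ref{linear} and \ref{estimates} we assume that, for some $T'\le T$,
\begin{equation}\label{H}
X(t)\le2L^{-10}\qquad\text{on }[t_N,T'],
\end{equation}
and all times lie in this interval. Together with \eqref{pulse}, this gives
\begin{equation}\label{vbound}
\|v\|+\sum_\Gamma\|\Gamma v\|+t\|D\|_{L^2(B_{t/4})}+\|\partial u\|_{H^1(G_1)}\le C .
\end{equation}

\section{The linear heat equation}\label{linear}

Since $v=0$ on $\partial G$, the quadratic form of $-\Delta_\varrho+D$ on $H^1(G)$ is
\[
Q_t(f)=\|\nabla f\|^2+\int Df^2=\int\big(|\nabla f|^2-2fv\cdot\nabla f\big).
\]
Let $Q^n_t$ be the same form with $v$ replaced by $\nabla\phi_n$. On $J_n$ only the $n$-th pulse matters. More precisely, for $t\in J_n$ and $n\le N$,
\begin{equation}\label{pert}
|Q_t(f)-Q_t^n(f)|\le CL_n^{-3/2}\|f\|_{H^1}^2+C\int\frac{f^2}{(\ell_{n-1}+r)^2}.
\end{equation}
Indeed, $\dv_\varrho u^\circ_t$ is bounded. For $k<n$ the function $\Delta_\varrho\phi_k$ is supported in $B_{2\ell_k}$ and bounded by $C\eps_k\ell_k^{-2}$. These contributions give the last term. By \eqref{LJ}, \eqref{pulse} and \eqref{H}, the remaining field satisfies
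\[
\Big[w_t+\sum_{n<k\le N}\nabla\phi_k\Big]_t\le CL_n^{-2},
\]
and Lemma~\ref{morrey}(a) gives the first term.

\begin{lem}\label{coercive}
For $t\in J_n$ let $a=a(t)=\min\{M_n(\ell_n+t),\ell_{n-1}\}$. Then
\begin{equation}\label{coer}
Q_t(f)\ge L^{-5}\|f\|_{H^1}^2-C\int\frac{f^2}{(a+r)^2},
\end{equation}
and
\begin{equation}\label{abound}
a(t)^{-2}\le\frac{L^3}t,\qquad\int_t^Ta(s)^{-2}ds\le CL(t)^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
Put $\phi=\phi_n(t)$, $b=\ell_n+t$ and $g=e^{-\phi}f$. The function $\phi$ is radial, bounded by $C\eps_n$, and supported in $B_b$. The ratio $a/b$ is at most $M_n$, and it is large when $L_0$ is large. A pointwise computation gives
\[
Q_t^n(f)=I-V,\qquad I=\int e^{2\phi}|\nabla g|^2,\qquad V=\int e^{2\phi}|\nabla\phi|^2g^2 .
\]
Let $V_0$ be the integral $V$ taken with respect to $dx$. Let $I_1$ and $I_2$ be the integrals of $e^{2\phi}|\nabla g|^2dx$ over $B_b$ and $B_a\setminus B_b$, respectively. Let $\bar g(\rho)$ be the root mean square of $g$ on the circle $r=\rho$. Then
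\begin{equation}\label{radial}
|\bar g(\rho_2)-\bar g(\rho_1)|^2\le\frac1{2\pi}\log\frac{\rho_2}{\rho_1}\int_{\rho_1<r<\rho_2}|\nabla g|^2dx .
\end{equation}

For a constant $K>1$, choose $\rho\in[a/(2K),a/K]$ with $\bar g(\rho)^2\le CK^2a^{-2}\int_{B_a}f^2$. By \eqref{Phi} we have $\int|\nabla\phi|^2\log(b/r)\,dx\le C\eps_n^2$. We use Lemma~\ref{strength}, \eqref{tune} and \eqref{radial}, the last first inside $B_b$ and then between the radii $b$ and $\rho$. This gives
\begin{align*}
V_0^{1/2}&\le\Big(\frac{2\pi}{\log M_n}\Big)^{1/2}\bar g(b)+C\eps_nI_1^{1/2}\\
&\le\Big(1-\frac{\log K}{\log M_n}\Big)^{1/2}I_2^{1/2}+C_1L_n^{-1/2}\big(I_1^{1/2}+\bar g(\rho)\big),
\end{align*}
with $C_1$ independent of $K$. Fix $K$ by $\log K=C_1^2+1$. Since $\log M_n\le L_n/2$, the Cauchy--Schwarz inequality yields
\[
V_0\le(1-2/L_n)\big(I_1+I_2+\bar g(\rho)^2\big).
\]

On $B_a$ we have $\varrho=1+O(\ell_{n-1})$, and $\ell_{n-1}=o(1/L_n)$. Hence
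\[
V\le(1-1/L_n)I+Ca^{-2}\int_{B_a}f^2 .
\]
As $\|\nabla f\|^2\le2I+2V$, it follows that
\[
Q^n_t(f)\ge\frac1{4L_n}\|\nabla f\|^2-Ca^{-2}\int_{B_a}f^2 .
\]
Together with \eqref{pert} and \eqref{LJ}, this proves \eqref{coer}.

On $J_n$ we have $a^{-2}\le L_n^{3/4}\ell_n(\ell_n+t)^{-2}+\ell_{n-1}^{-2}$. This gives the first bound in \eqref{abound}, and also
\[
\int_t^Ta^{-2}ds\le L_n^{3/4}\frac{\ell_n}{\ell_n+t}+CL_{n-1}^{3/4}.
\]
Here $L_{n-1}\le L(t)$. If $t\le\ell_n^{1/2}$, then $L_n\le2L(t)$. Otherwise the first term is at most $1$.
\end{proof}

The potential $D$ also has a large positive part. The next lemma shows that it cannot extinguish the heat.

\begin{lem}\label{kernel}
Let $g\ge0$ be a smooth solution of $Pg=0$ with Neumann boundary conditions. Then for $s<t$
\begin{equation}\label{lower}
g(t,x)\ge\frac c{t-s}\int_{G\cap B_{\sqrt{t-s}}(x)}g(s).
\end{equation}
In particular, $\theta\ge c$ and $m(t)\ge c\,m(s)$.
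\end{lem}

\begin{proof}
Let $|x-y|^2\le t-s$. By the Feynman--Kac formula and Jensen's inequality, the fundamental solution of $P$ from $(s,y)$ to $(t,x)$ is at least
\[
\K(t-s,x,y)\exp\Big(-\int_s^t\!\!\int\pi_{t'}D(t')\,dt'\Big),\qquad
\pi_{t'}(z)=\frac{\K(t-t',x,z)\,\K(t'-s,z,y)}{\K(t-s,x,y)} .
\]
After an integration by parts, it suffices to prove $\int_s^t\int|\nabla\pi_{t'}||v|\,dt'\le C$.

Let $\tau=\min\{t'-s,t-t'\}$. Put $z_0=y$ on the first half of $[s,t]$ and $z_0=x$ on the second. By \eqref{gauss}, $|\nabla\pi_{t'}(z)|\le C\tau^{-3/2}e^{-c|z-z_0|^2/\tau}$. For any field $k$ we therefore have
\[
\int|\nabla\pi_{t'}||k|\le\frac C\tau\min\{1,\tau^{1/4}b^{-1/2}\}\,[k]_b .
\]
If $k$ is supported in $B_b$, the left side is also at most $C\tau^{-3/2}b\|k\|$.

The bounded field $u^\circ_t$ contributes at most $C$. For $\nabla\phi_n$ we take $b=\ell_n+t'$. On the first half of $[s,t]$ we have $b=b_0+\tau$ with $b_0=\ell_n+s$. On the second half, $b$ is comparable to $b_0=\ell_n+t$. By \eqref{pulse}, each half contributes at most
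\[
C\eps_n\int_0^1\Big(\min\{\tau^{1/4}b_0^{-1/2},\,b_0\tau^{-1/2}\}+\tau^{1/2}\Big)\frac{d\tau}\tau\le C\eps_n ,
\]
and these bounds are summable in $n$.

For $w_t$ we take $b=t'$. Considering the cases $t'\le\tau^{1/4}$ and $t'>\tau^{1/4}$, we find
\[
L(t')^{-10}\min\{1,\tau^{1/4}(t')^{-1/2}\}\le CL(\tau)^{-10},
\]
which is integrable with respect to $d\tau/\tau$. This proves \eqref{lower}. The last two claims follow because $|G\cap B_\rho(x)|\ge c\rho^2$ for $x\in G$ and $\rho\le1$.
\end{proof}

We can now show that each pulse is an amplifier.

\begin{lem}\label{gain}
Suppose $T'=T$. For $1\le n\le N$ and $t_N\le t\le\ell_n^2$,
\[
\int_{B_{\ell_n}}h(t)\le\exp\big(-L_n^{1/5}\big)\,m(T).
\]
\end{lem}

\begin{proof}
Let $a_n=M_n\ell_n$ and $s_n=\ell_nL_n^{-1/2}$, so that $s_n/a_n^2=L_n^{1/4}$. For a constant $K>2$ put
\[
f=e^{\phi_n(0)}\min\Big\{1,\frac{\log_+(Ka_n/r)}{\log(KM_n/2)}\Big\}.
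\]
Let $s\in[\ell_n^2,s_n]\subset J_n$. Then $\phi_n(s)$ is supported in $B_{2\ell_n}$, where the minimum equals $1$. Since $\Phi$ is even in time, $\|\nabla\phi_n(s)-\nabla\phi_n(0)\|\le C\eps_n(s/\ell_n)^2$. Hence, by \eqref{tune},
\[
Q_s^n(f)\le\frac{2\pi}{\log(KM_n/2)}-\frac{2\pi}{\log M_n}+\frac{C_2}{L_n^2}+CKa_n ,
\]
where the last term accounts for the weight $\varrho$, and $C_2$ is independent of $K$. The first two terms add up to at most $-2\pi L_n^{-2}\log(K/2)$. Fix $K$ with $2\pi\log(K/2)\ge C_2+3$.

We have $\|f\|_{H^1}^2\le C/L_n$, and $\|f\|^2$ is comparable to $a_n^2L_n^{-2}$. So the right side of \eqref{pert} is $O(L_n^{-5/2})$, and
\begin{equation}\label{neg}
Q_s(f)\le-L_n^{-2}\le-c\,a_n^{-2}\|f\|^2 .
\end{equation}

Put $m_0=\int_{B_{\ell_n}}h(t)$. We may assume $m_0>0$. At the time $s'=(3Ka_n)^2$, Lemma~\ref{kernel} gives $h\ge c\,a_n^{-2}m_0$ on the support of $f$. Testing $Ph=0$ with $f^2/h$, we get
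\[
\frac d{ds}\int f^2\log h=\int|f\nabla\log h-\nabla f|^2-Q_s(f)\ge-Q_s(f).
\]
We integrate over $[s',s_n]$ and use \eqref{neg} and Jensen's inequality. The result is
\[
\|f\|^{-2}\int f^2h(s_n)\ge c\,a_n^{-2}m_0\exp\big(cL_n^{1/4}\big).
\]
Since $f$ is bounded, Lemma~\ref{kernel} now gives $m(T)\ge c\,m(s_n)\ge cL_n^{-2}\exp(cL_n^{1/4})\,m_0$.
\end{proof}

The total gain is nevertheless too small to disturb $\theta^c$.

\begin{lem}\label{cold}
The function $\vartheta=\theta^c-\theta_0$ satisfies
\[
\|\vartheta(t)\|^2+\int_{t_N}^tL^{-5}\|\vartheta\|^2_{H^1}ds\le C\sqrt t .
\]
\end{lem}

\begin{proof}
By \eqref{vbound}, $P\vartheta=\Delta_\varrho\theta_0-D\theta_0$ is bounded in $(H^1)'$. So \eqref{coer} gives
\[
\frac d{dt}\|\vartheta\|^2+L^{-5}\|\vartheta\|_{H^1}^2\le Ca^{-2}\|\vartheta\|^2+CL^5 .
\]
By Gronwall's lemma and \eqref{abound}, the quantity in the statement is at most
\[
C\int_0^tL^5\exp\big(CL^{3/4}\big)ds\le C\sqrt t.\qedhere
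\]
\end{proof}

It remains to estimate the hot spot.

\begin{lem}\label{hot}
Suppose $m\le\M\omega$ on $[t_N,T']$, where $\M>0$. Then
\[
t\|h(t)\|^2+\int_{t_N}^t\big(s\|h\|_{H^1}^2+\|h\|^2+\|r\nabla h\|^2\big)ds=\M^2\OO
\]
and $\|r^2h(t)\|^2\le C\M^2t$.
\end{lem}

\begin{proof}
Let $y=\|h\|^2$. By Lemma~\ref{coercive},
\begin{equation}\label{ybound}
y'+2L^{-5}\|h\|_{H^1}^2\le CL^3t^{-1}y .
\end{equation}
Nash's inequality $y^2\le Cm^2\|h\|_{H^1}^2$ turns this into
\[
y'\le CL^3t^{-1}y-cL^{-5}(\M\omega)^{-2}y^2 .
\]
The function $\bar y=A\M^2L^8\omega^2/t$ satisfies $\bar y'\ge-2\bar y/t$. It is therefore a supersolution when the constant $A$ is large. Also $y(t_N)\le Cm(t_N)^2/t_N\le\bar y(t_N)$. Thus $y\le\bar y$, which bounds $t\|h\|^2$ and $\int\|h\|^2ds$. Multiplying \eqref{ybound} by $t$, integrating and using \eqref{calc}, we bound $\int s\|h\|_{H^1}^2ds$.

For $j=1,2$, testing the equation with $r^{2j}h$ gives
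\[
\frac12\frac d{dt}\|r^jh\|^2+Q_t(r^jh)=j^2\|r^{j-1}h\|^2 .
\]
By \eqref{coer} it follows that
\[
\frac d{dt}\|r^jh\|^2+2L^{-5}\|r^jh\|_{H^1}^2\le C\|r^{j-1}h\|^2 .
\]
Initially $\|r^jh(t_N)\|^2\le C\M^2\omega(t_N)^2t_N^{j-1}$. The case $j=1$, with \eqref{calc}, bounds $\int\|r\nabla h\|^2ds$ and gives $\|rh\|^2\le C\M^2$. The case $j=2$ then gives the last claim.
\end{proof}

\begin{prop}\label{past}
Suppose $T'=T$ and $m(T)\le T^{1/8}$. Then $m\le\omega$ on $[t_N,T]$.
\end{prop}

\begin{proof}
Let $\M=\max m/\omega$, which we may assume positive. If $t\in J_1\cup J_2$, then $L\le2L_0^{16}$, so $\omega(t)\ge\exp(-2L_0^{0.16})$. By Lemma~\ref{kernel},
\[
m(t)\le CT^{1/8}=Ce^{-L_0/4}\le\tfrac12\omega(t).
\]

Now let $t\in J_{n+2}$ with $n\ge1$. Then $t^{1/4}\le\ell_n$ and $L^{1/100}\le2L_n^{0.16}\le L_n^{1/5}$. We apply Lemma~\ref{gain} on $\{r<t^{1/4}\}$ and Lemma~\ref{hot} on the complement:
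\[
m(t)\le\omega(t)\,m(T)+Ct^{-1/4}\|r^2h\|\le\tfrac12\omega(t)+C\M t^{1/4}\le\tfrac12(1+\M)\,\omega(t).
\]
Hence $\M\le\frac12(1+\M)$, that is, $\M\le1$.
\end{proof}

\section{Estimates of the nonlinear coupling}\label{estimates}

In this section we assume \eqref{H} and also $m\le\omega$ on $[t_N,T']$. Our aim is to improve \eqref{H}. By Lemmas~\ref{cold} and \ref{hot},
\begin{equation}\label{base}
t\|\theta\|^2+\int_{t_N}^t\big(s\|\theta\|_{H^1}^2+\|\theta\|^2+\|r\nabla\theta\|^2\big)ds=\OO .
\end{equation}
We begin with the region away from the pulses.

\begin{lem}\label{outer}
Let $F=\|\theta\|_{H^2(G_3)}+\|\theta_t\|_{H^1(G_3)}$. Then
\[
\|\theta(t)\|_{H^1(G_2)}+\int_{t_N}^tF^2ds\le C .
\]
\end{lem}

\begin{proof}
On $G_1$ we have $\theta(t_N)=\theta_0$, and $\|D\|_{L^2(G_1)}\le C$ by \eqref{vbound}. By \eqref{base}, $\theta$ is bounded in $L^2_tH^1(G_1)$.

Let $\zeta_1$ be a smooth cutoff which vanishes near $\overline{B_\delta}$ and equals $1$ on $G_2$. Then $g=\zeta_1\theta$ solves
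\[
g_t-\Delta_\varrho g=-Dg-[\Delta_\varrho,\zeta_1]\theta .
\]
The commutator term is bounded in $L^2_tL^2$, and $\|Dg\|\le C\|g\|_\infty\le C\|g\|^{1/2}\|g\|_{H^2}^{1/2}$. Testing with $g-\Delta_\varrho g$, we find that $g$ is bounded in $L^\infty_tH^1\cap L^2_tH^2$. Hence $g_t$ is bounded in $L^2_tL^2$. On $G_2$ we have $v_t=\A u-\nabla\theta_0-\nabla p$, so $\|v_t\|_{L^2(G_2)}\le C$.

Next let $\zeta_2$ vanish near $\overline{B_{2\delta}}$ and equal $1$ on $G_3$. Put $k=\zeta_2\theta_t$, so that $\|k(t_N)\|\le C$. We differentiate the heat equation in time and test with $\zeta_2k$:
\begin{align*}
\frac12\frac d{dt}\|k\|^2+\|\nabla k\|^2&=\int|\nabla\zeta_2|^2g_t^2-\int Dk^2+\int v_t\cdot\nabla(\zeta_2gk)\\
&\le C\|g_t\|^2+C\big(\|k\|+\|g\|_{H^2}\big)\|k\|_{H^1}.
\end{align*}
Thus $k$ is bounded in $L^2_tH^1$.
\end{proof}

Near the origin, the finer pulses make the solution rough along the cone $r=t$. Both $S$ and $R$ are tangent to this cone. Put
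\[
\Theta=\chi\theta,\qquad Y=\|\Theta\|_\infty+L\,[\nabla\Theta]_{t^5},\qquad Z_j^2=\sum_\Gamma\|\Gamma\Theta\|_{H^j}^2\quad(j=0,1).
\]
By Lemma~\ref{morrey}(a),
\begin{equation}\label{mult}
\|\Theta f\|_{H^1}\le CY\|f\|_{H^1}.
\end{equation}

\begin{lem}\label{inner}
We have $\displaystyle t^2\|\Theta\|_{H^1}^2+\int_{t_N}^ts\,(Y^2+Z_1^2)\,ds=\OO$.
\end{lem}

\begin{proof}
\textbf{Step 1: A bound for $Y$.} On $B_{t/4}$ the heat equation reads
\[
t\Delta_\varrho\Theta=S\Theta-x\cdot\nabla\Theta+tD\Theta .
\]
The interior $H^2$ estimate and \eqref{vbound} give
\[
t\|\nabla^2\Theta\|_{L^2(B_{t/8})}\le C\big(\|\nabla\Theta\|+Z_0+\|\Theta\|_\infty\big).
\]
By Lemma~\ref{morrey}(c), $[\nabla\Theta]_t\le C(\|\Theta\|_{H^1}+Z_1+Y)$. By Lemma~\ref{morrey}(b),
\[
Y\le CL[\nabla\Theta]_{t^5}\le CL\big(\|\nabla\Theta\|+t^2[\nabla\Theta]_t\big).
\]
Since $Lt^2$ is small, we conclude that
\begin{equation}\label{Y}
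Y\le CL\big(\|\Theta\|_{H^1}+t^2Z_1\big).
\end{equation}

\textbf{Step 2: The commuted equation.} Let $F_0=P\Theta=-[\Delta_\varrho,\chi]\theta$. Then $\|F_0\|\le C$ by Lemma~\ref{outer}, and $\|F_0\|+\|\Gamma F_0\|\le CF$. By \eqref{vbound} and \eqref{mult},
\begin{equation}\label{Thetat}
\|\Theta_t\|_{(H^1)'}\le C(Y+F).
\end{equation}
We have
\[
P\Gamma\Theta=\Gamma F_0+[\partial_t,\Gamma]\Theta-[\Delta_\varrho,\Gamma]\Theta-\Theta\,\Gamma D .
\]
Here $[\partial_t,\Gamma]$ is $\partial_t$ or $0$, and $[\Delta_\varrho,\Gamma]$ is a second order spatial operator with smooth coefficients. The function $\Gamma D$ is the sum of $\dv_\varrho\Gamma v$ and a first order spatial operator applied to $v$. We integrate by parts once and use \eqref{vbound}, \eqref{mult} and \eqref{Thetat}. This gives $\|P\Gamma\Theta\|_{(H^1)'}\le C(Y+F)$. By Lemma~\ref{coercive},
\begin{equation}\label{Z}
\frac12\frac d{dt}(tZ_0^2)+L^{-5}tZ_1^2\le CL^3Z_0^2+Ct(Y+F)Z_1 .
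\end{equation}

To control $Z_0$, pair the identity $S\Theta=t\Theta_t+x\cdot\nabla\Theta$ with $S\Theta$, and use $|R\Theta|\le r|\nabla\Theta|$. By \eqref{Thetat},
\[
Z_0^2\le Ct(Y+F)Z_1+C\|r\nabla\Theta\|^2 .
\]
We insert this and \eqref{Y} into \eqref{Z}. The term $CL^4t^3Z_1^2$ is absorbed on the left, and Young's inequality leaves
\[
\frac d{dt}(tZ_0^2)+L^{-5}tZ_1^2\le CL^{13}\big(t\|\Theta\|_{H^1}^2+tF^2+\|r\nabla\Theta\|^2\big).
\]
At the initial time $\|D\|_\infty\le C/t_N$, so \eqref{aheat} gives $t_NZ_0(t_N)^2\le C(t_N+\sigma^2)$. Moreover $\sigma\le C\omega(t_N)$. Now \eqref{base}, Lemma~\ref{outer} and \eqref{calc} imply
\[
tZ_0^2+\int_{t_N}^tsZ_1^2\,ds=\OO .
\]
The bound for $\int sY^2ds$ follows from \eqref{Y}.

\textbf{Step 3: The bound at a fixed time.} We have
\[
tQ_t(\Theta)=t\int F_0\Theta-\int\Theta\,S\Theta+\frac12\int x\cdot\nabla\Theta^2\le C\big(1+\|\Theta\|^2+Z_0^2\big).
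\]
Lemma~\ref{coercive} then gives $t^2\|\Theta\|_{H^1}^2\le CL^8t(1+\|\Theta\|^2+Z_0^2)=\OO$.
\end{proof}

\begin{prop}\label{improve}
If \eqref{H} holds and $m\le\omega$ on $[t_N,T']$, then $X\le L^{-10}$ on $[t_N,T']$.
\end{prop}

\begin{proof}
Since $L\ge2L_0$, it suffices to show that $X=\OO$.

We first treat $w_2$. By Lemma~\ref{outer},
\[
\|\theta(t)-\theta_0\|_{H^1(G_3)}\le\int_{t_N}^tF\,ds\le C\sqrt t .
\]
Since $\int|\beta_N'|\,dt\le C$, it follows that $\|f_2(t)\|+\int_0^t\|\partial_sf_2\|\,ds\le C\sqrt t$. The energy estimates for $w_2$ and $\partial_tw_2$, together with elliptic regularity, give $\|\partial w_2\|+\|\partial^2w_2\|\le C\sqrt t$. By Lemma~\ref{morrey}(c), the contribution of $w_2$ to $X$ is at most $C\sqrt t$.

We turn to $w_1$. The fields $\Gamma$ commute with the substitution $t\mapsto qt$, and $|S\beta_N|\le C$. So \eqref{pulse}, \eqref{base}, Lemma~\ref{inner} and \eqref{calc} give
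\[
t\|f_1(t)\|+\int_0^t\Big(\|f_1\|+\sum_\Gamma\|\Gamma f_1\|\Big)ds=\OO .
\]
Write $\Box=\partial_t^2-\Delta$ and $f=\B w_1+f_1$. Then
\[
\Box w_1=f,\qquad \Box Rw_1=Rf,\qquad \Box Sw_1=(S+2)f .
\]
All these functions are supported in $B_{6\delta}$. The energy estimate, Poincar\'e's inequality and Gronwall's lemma yield
\begin{equation}\label{w1}
\mathcal N:=\|\partial w_1\|+\sum_\Gamma\|\Gamma\partial w_1\|+t\|f\|=\OO .
\end{equation}

It remains to recover second derivatives away from the cone. On $G_1$,
\begin{align*}
\delta|\nabla\partial w_1|&\le|S\partial w_1|+|R\partial w_1|+t|\partial_t\partial w_1|\\
&\le|S\partial w_1|+|R\partial w_1|+Ct|\nabla\partial w_1|+t|f| .
\end{align*}
Hence $\|\nabla\partial w_1\|_{L^2(G_1)}\le C\mathcal N$.

Next take $\psi\in C_c^\infty(B_{t/2};[0,1])$ with $\psi=1$ on $B_{t/4}$ and $|\nabla\psi|\le C/t$. Integration by parts gives $\|\psi\nabla^2w_1\|\le2\|\psi\Delta w_1\|+Ct^{-1}\|\nabla w_1\|$. Using $t\partial_t=S-x\cdot\nabla$ twice, we obtain
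\begin{align*}
t\|\psi\nabla\partial_tw_1\|&\le\mathcal N+\frac t2\|\psi\nabla^2w_1\|\le C\mathcal N+t\|\psi\,\partial_t^2w_1\|\\
&\le C\mathcal N+\frac t2\|\psi\nabla\partial_tw_1\| .
\end{align*}
Thus $t\|\nabla\partial_tw_1\|_{L^2(B_{t/4})}\le C\mathcal N$. Finally, $[\partial_tw_1]_t\le C\mathcal N$ by Lemma~\ref{morrey}(c). In view of \eqref{w1}, the proof is complete.
\end{proof}

\section{Continuation argument}\label{continuation}

Proposition~\ref{past} uses information at the final time. For this reason we close the estimates by continuation in the seed $\sigma$.

\begin{prop}\label{seed}
Let $L_0$ be large. For every $N\ge1$ and every $\xi\in[T^{1/5},T^{1/7}]$ there is $\sigma\ge0$ such that the solution of \eqref{aheat}--\eqref{awave} satisfies
\[
X\le L^{-10}\quad\text{and}\quad m\le\omega\quad\text{on }[t_N,T],\qquad\int\big(\theta(T)-\theta_0\big)=\xi .
\]
\end{prop}

\begin{proof}
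\textbf{Step 1: No seed.} If $\sigma=0$, then $m=0$. The function $X$ is continuous and vanishes for $t\le3t_N$. By Proposition~\ref{improve} and continuity in $T'$, we have $X\le L^{-10}$ on $[t_N,T]$.

\textbf{Step 2: Increasing the seed.} Let $\Sigma$ be the largest interval containing $0$ such that, for all $\sigma\in\Sigma$,
\[
X\le L^{-10}\ \text{ on }[t_N,T]\qquad\text{and}\qquad m(T)\le T^{1/8}.
\]
By Proposition~\ref{past}, $m\le\omega$ for $\sigma\in\Sigma$. In particular $\Sigma$ is bounded, because $\sigma\le Cm(t_N)$. It is also closed, so $\Sigma=[0,\sigma_N]$.

Suppose that $m(T)<T^{1/8}$ at $\sigma=\sigma_N$. For $\sigma$ close to $\sigma_N$ we then have $m(T)\le T^{1/8}$, and \eqref{H} holds with $T'=T$. Propositions~\ref{past} and \ref{improve} give $X\le L^{-10}$ for these $\sigma$. This contradicts the maximality of $\Sigma$. Hence $m(T)=T^{1/8}$ at $\sigma=\sigma_N$.

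By Lemma~\ref{cold}, on $\Sigma$ we have
\[
\int\big(\theta(T)-\theta_0\big)=m(T)+O(T^{1/4}).
\]
The left side is continuous in $\sigma$. It is below $T^{1/5}$ at $\sigma=0$ and above $T^{1/7}$ at $\sigma=\sigma_N$, so it takes the value $\xi$.
\end{proof}

\section{Conclusions}\label{conclusions}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $L_0$ large. This fixes $T$ and $v_*$, and $v_*$ is as small in $L^2$ as required. Neither depends on $\xi$. Given $\xi\in[T^{1/5},T^{1/7}]$, let $(u_N,\theta_N)$ be the solution provided by Proposition~\ref{seed}. We extend $\theta_N$ by $\theta_0$ to $[0,t_N)$, and write $v_N=\partial_tu_N$ and $q_N=N/(N+1)$.

\textbf{Step 1: Uniform bounds.} Lemmas~\ref{kernel}, \ref{cold}, \ref{outer} and \ref{inner} give
\begin{equation}\label{unif}
\theta_N\ge c,\qquad\|\theta_N(t)-\theta_0\|_{L^1}\le\omega(t)+Ct^{1/4},\qquad t\|\theta_N(t)\|_{H^1}\le C .
\end{equation}
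Put $W_N=Y+F$ on $[t_N,T]$. Since $\|(1-\chi)\theta_N\|_{H^2}\le CF$, we also have
\begin{equation}\label{W}
\|\theta_N\|_\infty\le CW_N,\quad\|\theta_Nf\|_{H^1}\le CW_N\|f\|_{H^1},\quad\int_{t_N}^tsW_N^2\,ds=\OO .
\end{equation}
In particular, by \eqref{calc},
\begin{equation}\label{tail}
\int_0^t\big(\|\theta_N\|_{H^1}+\|\theta_N\|_\infty\big)ds=\OO .
\end{equation}

The heat equation gives $\|\partial_t\theta_N\|_{(H^1)'}\le CW_N$ for $t>t_N$. By the Aubin--Lions lemma, a subsequence converges to some $\theta$ in $C([\tau,T];L^2)$ for every $\tau>0$. By \eqref{unif} and \eqref{tail},
\[
\theta\in C([0,T];L^1)\cap L^1(0,T;H^1\cap L^\infty),\qquad\theta\ge c,\qquad\theta(0)=\theta_0,
\]
and $\int(\theta(T)-\theta_0)=\xi$.

\textbf{Step 2: Strong convergence.} Along this subsequence define the finite numbers
\[
d_1=\limsup_{N,N'\to\infty}\ \sup_{[0,T]}\|\partial(u_N-u_{N'})\|,\qquad
d_2=\limsup_{N,N'\to\infty}\int_0^T\|\theta_N-\theta_{N'}\|_{H^1}dt .
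\]

The initial data of $u_N$ converge to $(u_0,v_0+v_*)$ in $H^1_0\times L^2$. For $t\ge4t_N$, the function $(\partial_t^2-\A)u_N$ equals $-\nabla\theta_N(q_Nt)$. Its norm in $L^1(0,4t_N;L^2)$ tends to zero by \eqref{pulse} and \eqref{tail}. By lower semicontinuity, $\limsup_N\|\nabla(\theta_N-\theta)\|_{L^1L^2}\le d_2$. Moreover $\nabla\theta(q_N\,\cdot)\to\nabla\theta$ in $L^1L^2$. Therefore
\begin{equation}\label{force}
\limsup_{N\to\infty}\|(\partial_t^2-\A)u_N+\nabla\theta\|_{L^1(0,T;L^2)}\le d_2 ,
\end{equation}
and the energy estimate gives $d_1\le Cd_2$.

For the converse, let $g=\theta_N-\theta_{N'}$, and let $P$ be the operator built from $v_N$. For $t>\max\{t_N,t_{N'}\}$ we have $Pg=-\theta_{N'}\dv_\varrho(v_N-v_{N'})$. By Lemma~\ref{coercive} and \eqref{W},
\[
\frac d{dt}\|g\|^2+L^{-5}\|g\|_{H^1}^2\le CL^3t^{-1}\|g\|^2+CL^5W_{N'}^2\|v_N-v_{N'}\|^2 .
\]
We integrate over $[t/2,t]$, where $\|g\|\to0$ uniformly. By \eqref{W} and the Cauchy--Schwarz inequality,
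\begin{equation}\label{dyadic}
\limsup\int_{t/2}^t\|g\|_{H^1}ds\le\limsup\Big(t\int_{t/2}^t\|g\|_{H^1}^2ds\Big)^{1/2}\le Cd_1L^{-2}.
\end{equation}
We sum over $t=2^{-j}T$ and control the tail of the sum by \eqref{tail}. This gives $d_2\le Cd_1/L_0$.

Since $L_0$ is large, $d_1=d_2=0$. Thus $u_N\to u$ in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$. By \eqref{dyadic}, also $\theta_N\to\theta$ in $L^2(\tau,T;H^1)$ for every $\tau>0$.

\textbf{Step 3: The equations.} From now on we regard all functions as functions on $\Omega$. By \eqref{force}, $u$ solves the wave equation with the data $(u_0,v_0+v_*)$.

For $t>t_N$, the smooth pair $(u_N,\theta_N)$ solves the heat equation of \eqref{eq1} exactly. It therefore satisfies \eqref{wheat} and \eqref{went}. The strong convergences and the bound $\theta_N\ge c$ allow us to pass to the limit in both identities on $[\tau,T]$. As $\tau\to0$, we have $\theta(\tau)\to\theta_0$ and $\log\theta(\tau)\to\log\theta_0$ in $L^1$. Taking $\varphi=1$ in \eqref{went} shows that $\nabla\log\theta\in L^2((0,T)\times\Omega)$. So both identities hold on all of $[0,T]$.

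Since $\nabla\theta\in L^1(0,T;L^2)$, the wave equation gives
\[
\frac d{dt}\int_\Omega\frac12\big(|u_t|^2+|\nabla u|^2\big)dx=-\int_\Omega u_t\cdot\nabla\theta\,dx .
\]
Adding \eqref{wheat} with $\varphi=1$, we obtain $E(t)=E(0)$. Hence $(u,\theta)$ is an energy solution. The total heat $\int_\Omega\theta(T)\,dx$ is a fixed positive multiple of $\int\theta_0+\xi$. It fills an interval as $\xi$ runs through $[T^{1/5},T^{1/7}]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), the smooth data of Theorem~\ref{main} are dense in the class \eqref{data}. This gives the first claim.

For the second claim, take $u_0=v_0=0$ and $\theta_0$ constant. By \cite[Theorem~1.1]{CMT}, which as noted there also holds for $d=2$, all data satisfying \eqref{data} admit a global weak solution. Such a solution is defined by the weak momentum equation, the weak entropy balance with production at least $|\nabla\log\theta|^2$, and the energy inequality.

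Each of our solutions satisfies these conditions on $[0,T]$, with equalities and without defect measures. Its state at the time $T$ satisfies \eqref{data}. We continue it by a weak solution starting from that state. The weak formulations on the two time intervals add up, and the energy inequality persists because $E(T)=E(0)$. The resulting global solutions are pairwise distinct on $[0,T]$.
\end{proof}

We close with the limits of the result. The pulses have energy of order $1/\log(1/\ell_n)$ at the scale $\ell_n$, so the construction does not produce velocities in $H^s$ with $s>0$. It says nothing about loss of uniqueness from smooth data. In three dimensions we used axial symmetry, and general three-dimensional domains are not covered.

\end{document}
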